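\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

\title{A short proof of the rate of escape\\ of conditioned Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(t)$ be the smallest distance to the origin, after time $t$, of a planar Brownian motion conditioned never to enter the unit disk. We give short and self-contained proofs of the two theorems of Collin and Comets on $M$:\\
\phantom{}\qquad (i) the integral test for its lower envelope;\\
\phantom{}\qquad (ii) the triple logarithm law for its upper envelope, with the constant $\sqrt2$ found by Popov.\\
We use a scaling property and a pathwise comparison with reflected Brownian motion. The hard half of (ii) is reduced to the last-visit argument which proves recurrence of random walks.
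\\[.3cm]\textbf{Keywords:} Brownian motion, conditioning, future minimum, integral test, last-visit decomposition
\\[.3cm]\textbf{AMS 2020 subject classifications:} 60J60, 60J65, 60G17
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the norm $R$ of a planar Brownian motion conditioned never to enter the unit disk. It is a diffusion on $[1,\infty)$ which solves
\begin{equation}\label{eq:sde}
dR(t)=\mu(R(t))\,dt+dB(t),\qquad \mu(x)=\frac1{x\ln x}+\frac1{2x},
\end{equation}
where $B$ is a standard linear Brownian motion. The first term of $\mu$ comes from the conditioning. It makes $R$ transient, but only weakly so, and the speed of the escape is described by the \emph{future minima process}
\[
M(t)=\inf\{R(s);\ s\ge t\}.
\]

The conditioned motion is the path from which Comets and Popov \cite{CP20} build Brownian random interlacements in the plane. Its lattice analogue is the simple random walk on $\Z^2$ conditioned to avoid the origin. The future minimum of that walk was first estimated in \cite{PRU}. Collin and Comets \cite{CC} then obtained sharp results for $M$, which were carried over to the walk in \cite{CoP} by a coupling.

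We say that a property holds \emph{infinitely often} (i.o.) if it holds for an unbounded set of times, and \emph{eventually} if it holds for all large times. Here are the two main theorems of \cite{CC}, in the stronger form recently given to them by Popov \cite{P26}.

\begin{theo}\label{th:A}
Let $g:\R_+\to\R_+$ be non-increasing. Then
\[
\IP\Big(M(t)\le e^{(\ln t)\,g(\ln\ln t)}\ \text{i.o.}\Big)=
\begin{cases}
0&\text{if }\int^\infty g(u)\,du<\infty,\\
1&\text{if }\int^\infty g(u)\,du=\infty.
\end{cases}
\]
\end{theo}

In \cite{CC} it is also assumed that $(\ln t)\,g(\ln\ln t)$ is non-decreasing.

\begin{theo}\label{th:B}
Almost surely,
\[
\limsup_{t\to\infty}\frac{M(t)}{\sqrt{t\ln\ln\ln t}}=\sqrt2 .
\]
\end{theo}

In \cite{CC} the upper limit is shown to be a positive and finite constant, whose value is left open. For a transient Bessel process the corresponding envelope is $\sqrt{2t\ln\ln t}$, see \cite{KLL}.

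The proof in \cite{CC} cuts the path into renewal cycles and estimates both tails of the duration of a cycle, the upper one with a second-order error term. It then studies a critical random difference equation, using Hoeffding's inequality, the Kochen--Stone lemma and a zero--one law. The closest work to ours is \cite{P26}, where both theorems are deduced from general results on transient processes. These combine return probabilities with two hypotheses on the speed of the process: polynomial bounds on the running maximum, and a Gaussian tail bound. The lower bound in Theorem \ref{th:B} comes from a separate criterion, Theorem 5.1 of \cite{P26}, which covers a whole family of diffusions.\footnote{For this criterion we rely on the account given in the introduction of \cite{P26}; we have not examined its proof.}

Our contribution lies in the proofs only, and it has two parts. First, all the information we need on the speed of $R$ comes from one pathwise inequality: at large times, $R$ is within $2\sqrt t$ of a reflected Brownian motion. Given this inequality, Theorem \ref{th:A} and the upper bound in Theorem \ref{th:B} follow in a few lines from the return probabilities and the Borel--Cantelli lemmas. This use of the return probabilities is that of \cite{P26}.

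The second and main part concerns the lower bound in Theorem \ref{th:B}. Fix $q>1$, and consider the event that $R$ reaches $q^{n+1}$ unusually early and never comes back to $q^n$. Its probability is $1/(n+1)$ times a hitting probability, which is at least a Gaussian tail. Given this event, the process starts afresh up to a change of scale. These events therefore behave like the returns of a random walk to the origin: if their probabilities are not summable, infinitely many of them occur \emph{with probability one}. The reason is the classical last-visit argument of recurrence theory \cite{CF}, in the form found in \cite[Section 4.2]{Du}. It gives the sharp constant directly, with no second moment computation and no zero--one law.

Section \ref{sec:main} fixes the notation and splits the theorems into four claims. Section \ref{sec:tools} contains the scaling property and the pathwise inequality. The four claims are proved in Sections \ref{sec:A} and \ref{sec:B}. No result of \cite{CC} or \cite{P26} is used.

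\section{Main results}\label{sec:main}

Write $P_x$ for the law of $R$ started at $x\ge1$, and $\IP=P_1$. Let
\[
\tau(r)=\inf\{t\ge0: R(t)=r\},\qquad \ln_2=\ln\ln,\qquad \ln_3=\ln\ln\ln,
\]
and let $N$ be a standard Gaussian variable.

We take for granted only the construction of the process \cite[Section 2.1]{CP20}. It is a continuous strong Markov process which solves \eqref{eq:sde}, and $R(t)>1$ for $t>0$. For $1<x<b$, under $P_x$ and up to time $\tau(b)$, it has the law of $|W|$ conditioned to reach $b$ before $1$, where $W$ is a planar Brownian motion with $|W(0)|=x$.

Since $\mu>0$ we have $R\ge B$. Hence $\tau(b)$ is a.s.\ finite for $b\ge R(0)$. By continuity of the path, $\tau(b)\to\infty$ as $b\to\infty$.

Theorems \ref{th:A} and \ref{th:B} are equivalent to the next two statements.

\begin{theo}\label{th:small}
Let $g:\R_+\to\R_+$ be non-increasing. Then
\begin{align}
\int^\infty g(u)\,du<\infty&\implies\IP\text{-a.s.},\quad M(t)>t^{g(\ln_2t)}\quad\text{eventually},\label{eq:A1}\\
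\int^\infty g(u)\,du=\infty&\implies\IP\text{-a.s.},\quad M(t)\le t^{g(\ln_2t)}\quad\text{i.o.}\label{eq:A2}
\end{align}
\end{theo}

\begin{theo}\label{th:large}
Let $\psi(t)=\sqrt{t\ln_3t}$ and $K>0$. Then
\begin{align}
K>\sqrt2&\implies\IP\text{-a.s.},\quad M(t)\le K\psi(t)\quad\text{eventually},\label{eq:B1}\\
K<\sqrt2&\implies\IP\text{-a.s.},\quad M(t)\ge K\psi(t)\quad\text{i.o.}\label{eq:B2}
\end{align}
\end{theo}

\section{Scaling structure and basic estimates}\label{sec:tools}

\subsection{Conditioning and scaling}

Conditioning the motion to avoid a larger disk only changes the scale. This is known, see \cite[Section 2.1 and Remark 2.5]{CP20}, and we include the proof.

\begin{prop}\label{prop:scale}
Let $1<a<x$. Then
\begin{equation}\label{eq:return}
P_x\big(\tau(a)<\infty\big)=\frac{\ln a}{\ln x}.
\end{equation}
Under $P_x(\,\cdot\mid\tau(a)=\infty)$, the process $\big(a^{-1}R(a^2t);\ t\ge0\big)$ has law $P_{x/a}$.
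\end{prop}

\begin{proof}
For $b>x$ let $D_b=\{\tau(b)<\tau(a)\}$. Since $\ln|\cdot|$ is harmonic, $|W|$ reaches $b$ before $a$ with probability $\ln(x/a)/\ln(b/a)$, and $b$ before $1$ with probability $\ln x/\ln b$. The first event is contained in the second. So
\[
P_x(D_b)=\frac{\ln(x/a)}{\ln(b/a)}\times\frac{\ln b}{\ln x},
\]
and given $D_b$, the path of $R$ up to $\tau(b)$ is that of $|W|$ conditioned to reach $b$ before $a$. By Brownian scaling, given $D_b$, the process $a^{-1}R(a^2\,\cdot)$ follows the law $P_{x/a}$ until it hits $b/a$. As $b\to\infty$, the events $D_b$ decrease to $\{\tau(a)=\infty\}$, and both claims follow.
\end{proof}

\subsection{Comparison with reflected Brownian motion}

With $B$ the Brownian motion in \eqref{eq:sde}, set
\[
Y(t)=\max_{0\le s\le t}\big(B(t)-B(s)\big).
\]
By time reversal and the reflection principle, $Y(t)$ has the law of $\sqrt t\,|N|$.

\begin{prop}\label{prop:comp}
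For all $t\ge\max\{e^4,R(0)^2\}$,
\begin{equation}\label{eq:comp}
Y(t)\le R(t)\le Y(t)+2\sqrt t .
\end{equation}
In particular, $R(t)/t\to0$ a.s.
\end{prop}

\begin{proof}
For $s\le t$ we have
\[
R(t)=R(s)+\int_s^t\mu(R(u))\,du+\big(B(t)-B(s)\big).
\]
The first two terms are non-negative, which gives the lower bound. For the upper bound we may assume $R(t)>\sqrt t$. Let $s$ be the last time before $t$ with $R(s)=\sqrt t$. On $[s,t]$ the drift is at most $\mu(\sqrt t)\le1/\sqrt t$, so each of the first two terms is at most $\sqrt t$. The last claim follows from $B(t)/t\to0$.
\end{proof}

\subsection{Tail estimates for $M$}

\begin{prop}\label{prop:tails}
Let $t\ge e^4$. Then
\begin{align}
\IP\big(M(t)\le t^\delta\big)&\le4\delta+t^{-1/4}&&\text{for }\delta\ge0,\label{eq:low}\\
\IP\big(M(t)>r\big)&\le\frac{e^{-(x-2)^2/2}}{\ln r}&&\text{for }r=x\sqrt t,\ x\ge2.\label{eq:up}
\end{align}
\end{prop}

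\begin{proof}
The Markov property and \eqref{eq:return}, with $a\downarrow r$, give
\[
\IP\big(M(t)>r\mid R(t)\big)=\Big(1-\frac{\ln r}{\ln R(t)}\Big)^+,\qquad r\ge1 .
\]
So the conditional probability of $\{M(t)\le t^\delta\}$ is at most $4\delta$ when $R(t)>t^{1/4}$. By \eqref{eq:comp}, $\IP(R(t)\le t^{1/4})\le\IP(|N|\le t^{-1/4})\le t^{-1/4}$. This proves \eqref{eq:low}.

For $y\ge r>1$ we have $1-\frac{\ln r}{\ln y}=\frac{\ln(y/r)}{\ln y}\le\frac{y-r}{r\ln r}$. Hence, by \eqref{eq:comp},
\[
\IP\big(M(t)>r\big)\le\frac{\E\,(R(t)-r)^+}{r\ln r}\le\frac{\E\,\big(|N|-(x-2)\big)^+}{x\ln r}.
\]
The last numerator is at most $\E\big[|N|;\,|N|>x-2\big]=\sqrt{2/\pi}\,e^{-(x-2)^2/2}$. This proves \eqref{eq:up}.
\end{proof}

\section{Proof of Theorem \ref{th:small}}\label{sec:A}

Let $t_k=\exp(e^k)$, so that $\ln_2t_k=k$ and $t_{k+1}=t_k^{\,e}$. As $g$ is non-increasing, $\sum_kg(k)$ converges if and only if $\int^\infty g(u)\,du$ does.

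\begin{proof}[Proof of \eqref{eq:A1}]
By \eqref{eq:low} with $\delta=e\,g(k)$ and the first Borel--Cantelli lemma, a.s.\ $M(t_k)>t_k^{\,e\,g(k)}=t_{k+1}^{\,g(k)}$ for all large $k$. For such $k$ and $t\in[t_k,t_{k+1}]$,
\[
M(t)\ge M(t_k)>t_{k+1}^{\,g(k)}\ge t^{g(\ln_2t)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:A2}]
Here $g>0$. Replacing $g$ by $\min\{g,1/2\}$, whose integral also diverges, we may assume that $a_k=t_k^{\,g(k)}$ lies in $(1,t_k)$. The events
\[
F_k=\big\{R\text{ visits }a_k\text{ between the times }\tau(t_k)\text{ and }\tau(t_{k+1})\big\}
\]
are independent, by the strong Markov property. If $R$ visits $a_k$ after $\tau(t_k)$ but not after $\tau(t_{k+1})$, then $F_k$ occurs. So \eqref{eq:return} gives
\[
\IP(F_k)\ge\frac{\ln a_k}{\ln t_k}-\frac{\ln a_k}{\ln t_{k+1}}=(1-e^{-1})\,g(k).
\]
By the second Borel--Cantelli lemma, a.s.\ infinitely many $F_k$ occur. Since $R(t)/t\to0$, we have $\tau(t_k)\ge t_k$ for all large $k$. For such $k$, the event $F_k$ implies $M(t_k)\le a_k=t_k^{\,g(\ln_2t_k)}$.
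\end{proof}

\section{Proof of Theorem \ref{th:large}}\label{sec:B}

For constants $c>0$ and $q>1$, chosen below, define
\[
x_n=c\sqrt{\ln_2n},\qquad s_n=\frac{q^{2n}}{x_n^2},\qquad n\ge3 .
\]
The sequence $s_n$ is eventually increasing and tends to infinity. From $\ln s_n\sim2n\ln q$ we get $\ln_3s_n\sim\ln_2n$, that is,
\begin{equation}\label{eq:grid}
q^n\sim c\,\psi(s_n).
\end{equation}

\subsection{Proof of \eqref{eq:B1}}

Choose $c,q$ with $\sqrt2<c<qc<K$. Since $q^n=x_n\sqrt{s_n}$, the bound \eqref{eq:up} gives, for large $n$,
\[
\IP\big(M(s_n)>q^n\big)\le\frac{e^{-(x_n-2)^2/2}}{n\ln q}=\frac1{n\,(\ln n)^{c^2/2+o(1)}} .
\]
This is summable, so a.s.\ $M(s_n)\le q^n$ for all large $n$. By \eqref{eq:grid}, for large $n$ and $t\in[s_n,s_{n+1}]$,
\[
M(t)\le M(s_{n+1})\le q^{n+1}\le K\psi(s_n)\le K\psi(t).
\]
This proves \eqref{eq:B1}.\qed

\subsection{Proof of \eqref{eq:B2}}

Choose $c,q$ with $K<c<qc<\sqrt2$. We show that $\limsup_{t\to\infty}M(t)/\psi(t)\ge c$ a.s. A finite shift of time does not change this upper limit. By the strong Markov property at $\tau(q)$, we may therefore work under $P_q$.

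For $n\ge3$, let $H_n=\tau(q^{n+1})$ and
\[
E_n=\big\{H_n\le s_n,\text{ and $R$ does not visit $q^n$ after time }H_n\big\}.
\]
On $E_n$ we have $M(s_n)\ge q^n$. By \eqref{eq:grid}, it is enough to show that a.s.\ infinitely many $E_n$ occur.

\medskip
$\bullet$ \emph{First step: the series diverges.} By the strong Markov property at $H_n$ and \eqref{eq:return}, and then by the lower bound in \eqref{eq:comp} at time $s_n$, we have for large $n$
\[
P_q(E_n)=\frac{P_q(H_n\le s_n)}{n+1}\ge\frac{\IP(|N|\ge qx_n)}{n+1}=\frac1{n\,(\ln n)^{q^2c^2/2+o(1)}} .
\]
Since $qc<\sqrt2$, we get $\sum_nP_q(E_n)=\infty$.

\medskip
$\bullet$ \emph{Second step: the process starts afresh on $E_n$.} Fix $n$, and set
\[
R'(t)=q^{-n}R(H_n+q^{2n}t),\qquad t\ge0 .
\]
By the strong Markov property at $H_n$ and Proposition \ref{prop:scale} with $a=q^n$, the conditional law of $R'$ given $E_n$ is $P_q$. Define $H_j'$ and $E_j'$ from $R'$ in the same way as $H_j$ and $E_j$ from $R$. Then
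\begin{equation}\label{eq:incl}
E_{n+j}\subset E_j',\qquad j\ge3 .
\end{equation}
Indeed, $H_{n+j}=H_n+q^{2n}H_j'$, and $s_{n+j}\le q^{2n}s_j$ because $x_{n+j}\ge x_j$. So $H_{n+j}\le s_{n+j}$ implies $H_j'\le s_j$. Moreover, $R$ avoids $q^{n+j}$ after $H_{n+j}$ exactly when $R'$ avoids $q^j$ after $H_j'$.

\medskip
$\bullet$ \emph{Final step: the last visit.} Fix $k\ge3$, and let
\[
p_k=P_q\big(\text{no $E_j$ with $j\ge k$ occurs}\big),\qquad G_n=E_n\setminus\bigcup_{j\ge k}E_{n+j}.
\]
By the second step,
\[
P_q(G_n)\ge P_q\Big(E_n\setminus\bigcup_{j\ge k}E_j'\Big)=p_k\,P_q(E_n).
\]
The events $G_n$ and $G_m$ are disjoint when $|m-n|\ge k$, so at most $k$ of the $G_n$ occur. Therefore
\[
k\ \ge\ \sum_nP_q(G_n)\ \ge\ p_k\sum_nP_q(E_n).
\]
The last series diverges, so $p_k=0$. This holds for every $k\ge3$, which means that a.s.\ infinitely many $E_n$ occur. This proves \eqref{eq:B2}.\qed

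\medskip
\noindent\textbf{Remark.} The inclusion \eqref{eq:incl} has a counterpart in the proof of Lemma 6.1 of \cite{CC}, where it gives the correlation bound for the Kochen--Stone lemma. Without the constraint $H_n\le s_n$, the events $E_n$ are analogous to the cutpoint events of a birth-and-death chain. A decomposition at the last cutpoint is used in \cite{JLP}, there to show that only finitely many occur.

\end{document}
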